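\documentclass[twoside,12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\by}{\bar y}
\newcommand{\bu}{\bar u}
\newcommand{\bx}{\bar\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
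\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hyp}[1]{\noindent{\bf (#1)}\ \ }

\begin{document}

\title{Strong stationarity in the optimal control\\ of general Cahn--Hilliard systems with fractional\\ operators and double obstacle potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Colli, Gilardi and Sprekels derived first-order necessary optimality conditions for a distributed control problem governed by a Cahn--Hilliard system with fractional powers $A^{2r}$, $B^{2\sigma}$ and a double obstacle potential. Their theorem requires a positive viscosity, $B^{2\sigma}=-\Delta$, and $D(A^{2r})\subset L^\infty(\Omega)$, and it contains no complementarity conditions. We prove optimality conditions, including complementarity, for all operators, exponents and viscosities covered by their well-posedness theory. Without viscosity, the terminal residual has to lie in $D(A^r)$, and we show that this cannot be dispensed with. If the control cost is positive and $B$ is, for instance, any elliptic differential operator with smooth coefficients, then every local minimizer is strongly stationary, even when the box constraint and the norm constraint on the control are both active. For completely arbitrary $B$, the same holds with one exceptional space-time point at most. Without control cost, conditions of M-stationarity type hold, while strong stationarity can fail. The proofs use neither a regularization of the potential nor any differentiability of the control-to-state operator.
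\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary, $T>0$, and $Q:=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $H:=L^2(\Omega)$. This paper deals with the optimal control of the system
\begin{align}
&\dt y+A^{2r}\mu=0\quad\text{in }Q,\label{s1}\\
&\tau\dt y+B^{2\sigma}y+\partial I_{[-1,1]}(y)+f_2'(y)\ni\mu+u\quad\text{in }Q,\label{s2}\\
&y(0)=y_0\quad\text{in }\Omega,\label{s3}
\end{align}
for an order parameter $y$ and a chemical potential $\mu$. Here $r>0$, $\sigma>0$ and $\tau\ge0$ are arbitrary, and $I_{[-1,1]}$ is the indicator function of $[-1,1]$. The choice $f_2(v)=-c_1v^2$ gives the double obstacle potential. The powers are taken in the spectral sense, under the following hypotheses from \cite{CGS1}.

\hyp{A1} $A$ and $B$ are unbounded, selfadjoint and nonnegative operators in $H$ with compact resolvents.

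\hyp{A2} Either the first eigenvalue $\lambda_1$ of $A$ is positive, or the kernel of $A$ consists of the constant functions and these belong to $D(B^\sigma)$.

The control problem is the one studied in \cite{CGS3}.

\noindent$(\mathcal{CP}_0)$\quad Minimize
\[
\cJ(y,u):=\frac{\beta_1}2\|y(T)-y_\Omega\|^2+\frac{\beta_2}2\int_Q|y-y_Q|^2+\frac{\beta_3}2\int_Q|u|^2
\]
subject to \eqref{s1}--\eqref{s3} and to
\[
u\in\uad:=\{u\in H^1(0,T;H):\ |u|\le\rho_1\text{ a.e. in }Q,\ \ \|u\|_1\le\rho_2\}.
\]
The data satisfy $\beta_i\ge0$, $\rho_i>0$, $y_\Omega\in H$ and $y_Q\in L^2(Q)$. The norm $\|\cdot\|_1$ belongs to the inner product $(u,v)_1:=\int_Q(uv+\dt u\,\dt v)$.

In \cite[Thm.~5.4]{CGS3}, Colli, Gilardi and Sprekels obtained an adjoint state $q$ and a multiplier $\Lambda$ that satisfy an adjoint equation and a variational inequality. They used the deep quench approximation by logarithmic potentials, which goes back to \cite{CFS}, together with the theory in \cite{CGS2}. This requires the approximating states to stay away from $\pm1$, and they therefore assumed that
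\begin{equation}\label{old}
\tau>0,\quad y_0\in D(B^{2\sigma}),\quad B=-\Delta\text{ (Neumann)},\quad\sigma=\tfrac12,\quad D(A^{2r})\subset L^\infty(\Omega).
\end{equation}
Complementarity conditions for $\Lambda$ were left open in \cite[Rem.~5.6]{CGS3}.

Our main result, Theorem~\ref{main}, uses none of the conditions \eqref{old}. It supplies the complementarity conditions, and it determines the signs of both $q$ and $\Lambda$ on the contact set $\{|y|=1\}$. The resulting system is known as \emph{strong stationarity}. It is the strongest of the usual multiplier rules for the control of variational inequalities, and it is commonly available only in the absence of control constraints. Corollary~\ref{strong} shows that every local minimizer of $(\mathcal{CP}_0)$ satisfies it if $\beta_3>0$, under two provisos. The first is that $D(B^\sigma)$ be stable under multiplication by test functions, which is true for all powers of elliptic differential operators with smooth coefficients. Without this property, we lose the sign of $\Lambda$ at one point of $\overline Q$ at most. The second concerns only the case $\tau=0$, where we need $\beta_1(y(T)-y_\Omega)\in D(A^r)$. Examples show that neither this condition nor $\beta_3>0$ can be omitted.

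We now comment on related work. For the classical nonviscous Cahn--Hilliard system with double obstacle potential, Hinterm\"uller and Wegner \cite{HW} derived a function space version of C-stationarity, which is a weaker concept. The deep quench method was carried over to a fractional phase field system of Caginalp type in \cite{CGS4}. Strong stationarity for the elliptic obstacle problem is due to Mignot \cite{Mig} and Mignot and Puel \cite{MP}. G.~Wachsmuth \cite{W14} extended it to box constraints that contain zero in their interior. Christof \cite{Chr} proved directional differentiability for unilateral parabolic obstacle problems and deduced strong stationarity when there are sufficiently many admissible control variations. Recently, Blomeyer and Christof \cite{BC} established directional differentiability for the bilateral obstacle problem for the heat equation. The last two papers rely on order properties of second-order equations, which \eqref{s1}--\eqref{s3} does not have. We are not aware of a published result that gives strong stationarity for all local minimizers of a control-constrained, time-continuous Cahn--Hilliard system with obstacles, even for $A^{2r}=B^{2\sigma}=-\Delta$.

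Our proof has two parts. We first construct one multiplier for each subset of the contact set, using only monotonicity and separation. We then merge these multipliers into a single one. Taking convex combinations of the multipliers of different branches is an idea from the theory of complementarity constraints; see Harder \cite{Har} and Harder and Wachsmuth \cite{HarW}. That a box constraint containing zero fixes the sign of the adjoint state is known from the elliptic case \cite{W14}. The norm constraint in $\uad$ destroys this property. We get around this by an intermediate value argument for its scalar multiplier, and by showing that points are removable.

Section~2 collects the functional analytic tools, and Section~3 contains stability estimates for the state system. The multipliers attached to subsets of the contact set are constructed in Section~4. Section~5 is devoted to the optimality conditions and their sharpness. The letters $C$, $C_\eps$ stand for constants that may change from line to line.

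\section{Fractional powers and auxiliary results}

Let $\{e_j\}$ be an orthonormal basis of $H$ with $Ae_j=\lambda_je_j$. We endow $V_A^r:=D(A^r)$ and $V_B^\sigma:=D(B^\sigma)$ with their graph norms and put $V_A^{-r}:=(V_A^r)^*\supset H$. Further, let
\[
G:=H\ \text{ if }\lambda_1>0,\qquad G:=\Big\{v\in H:\int_\Omega v=0\Big\}\ \text{ if }\lambda_1=0,\qquad V:=V_B^\sigma\cap G,
\]
with $\|v\|_V^2:=\|v\|^2+\|B^\sigma v\|^2$. The pairing between $V^*$ and $V$ is written $\la\cdot,\cdot\ra$. For $v,w\in G$ we set
\[
A_0^{-2r}v:=\sum_{\lambda_j>0}\lambda_j^{-2r}(v,e_j)e_j,\qquad (v,w)_W:=\big((A_0^{-2r}+\tau I)v,w\big),
\]
and we denote by $W$ the completion of $G$ for this inner product. If $\tau>0$, then $W=G$ with an equivalent norm. If $\tau=0$, then $W$ is the subspace of $V_A^{-r}$ that annihilates the kernel of $A$. By (A1) and (A2), the embedding $V\subset G$ is dense and compact. Hence $(V,W,V^*)$ is a Hilbert triple, and Ehrling's lemma gives
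\begin{equation}\label{ehr}
\|v\|^2\le\eps\|v\|_V^2+C_\eps\|v\|_W^2\quad\text{for all }v\in V,\ \eps>0.
\end{equation}

The contact set may have measure zero, so that statements holding almost everywhere are too coarse for our purposes. We use the following notion, which makes sense for every $B$. Let $v\in L^2(Q)$ be given by a Borel representative, and let $\Omega_\rho(x):=\{x'\in\Omega:|x'-x|<\rho\}$. We call $(x,t)\in\overline Q$ a \emph{Lebesgue point} of $v$ if there is a number $v^*(x,t)$ such that
\[
\lim_{\rho\searrow0}\frac1{|\Omega_\rho(x)|}\int_{\Omega_\rho(x)}|v(x',t)-v^*(x,t)|\,dx'=0 .
\]
The Lebesgue points form a Borel set on which $v^*$ is a Borel function. A change of the representative affects only a null set of times.

A finite nonnegative Borel measure $\eta$ on $\overline Q$ is \emph{admissible} if it has the following two properties. First, $\eta(\overline\Omega\times I)=0$ for every Borel null set $I\subset[0,T]$. Second, for each $v\in L^2(0,T;V_B^\sigma)$, $\eta$-almost every point is a Lebesgue point of $v$, and
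\begin{equation}\label{adm}
\int|v^*|\,d\eta\le C_\eta\|v\|_{L^2(0,T;V_B^\sigma)}
\end{equation}
with $C_\eta$ independent of $v$. A Borel set is \emph{polar} if it is null for every admissible measure. The abbreviation \emph{q.e.} (quasi-everywhere) means ``outside a polar set''.

The admissible measures form a convex cone that is stable under restriction to Borel sets. This cone contains the Lebesgue measure, so ``q.e.'' implies ``a.e.''. If $F\subset\R^k$ is closed and $v_1,\dots,v_k\in L^2(0,T;V_B^\sigma)$, then
\begin{equation}\label{closed}
(v_1,\dots,v_k)\in F\ \text{ a.e.}\quad\Longrightarrow\quad(v_1^*,\dots,v_k^*)\in F\ \text{ q.e.},
\end{equation}
because the distance from $F$ is a Lipschitz function.

\begin{remark}
If $V_B^\sigma\subset H^s(\Omega)$, then every finite nonnegative measure on $\overline Q$ that belongs to $L^2(0,T;H^{-s}(\R^3))$ is admissible. This follows from the theory of Bessel potentials \cite[Chaps.~2 and~6]{AH}. In that case our statements are thus at least as fine as the usual capacitary ones. This fact is not used below.
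\end{remark}

Finally, we recall a form of the theorem of Fan, Glicksberg and Hoffman \cite{FGH}.

\begin{lemma}\label{sep}
Let $\cD$ be a nonempty, convex and weakly compact subset of a Hilbert space. Let $\mathcal F$ be a convex cone of continuous affine functions such that $\max_{\cD}\Phi\ge0$ for every $\Phi\in\mathcal F$. Then there is some $q\in\cD$ with $\Phi(q)\ge0$ for all $\Phi\in\mathcal F$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, there are $\Phi_1,\dots,\Phi_n\in\mathcal F$ such that the compact convex set $(\Phi_1,\dots,\Phi_n)(\cD)$ does not meet $[0,\infty)^n$. Strict separation yields $a_i\ge0$ with $\sum_ia_i\Phi_i<0$ on $\cD$, a contradiction.
\end{proof}

\section{Stability estimates for the state system}

Besides (A1) and (A2), we assume from now on:

\hyp{A3} $f_2\in C^2(\R)$, and $|f_2''|\le L$ for some constant $L$.

\hyp{A4} $y_0\in V_B^\sigma$ and $|y_0|\le1$ a.e. in $\Omega$. If $\lambda_1=0$, the mean value of $y_0$ lies in $(-1,1)$.

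By \eqref{ehr}, we can fix $\omega>0$ such that
\begin{equation}\label{coerc}
\frac\omega2\|v\|_W^2+\|B^\sigma v\|^2-L\|v\|^2\ge\frac12\|v\|_V^2\quad\text{for all }v\in V.
\end{equation}

A solution to \eqref{s1}--\eqref{s3} is a pair $(\mu,y)$ with $\mu\in L^2(0,T;V_A^r)$, $y\in H^1(0,T;V_A^{-r})\cap L^\infty(0,T;V_B^\sigma)$, $\tau\dt y\in L^2(Q)$, $|y|\le1$ and $y(0)=y_0$, such that, a.e. in $(0,T)$,
\begin{align}
&\la\dt y,v\ra_{V_A^r}+(A^r\mu,A^rv)=0\quad\text{for all }v\in V_A^r,\label{w1}\\
&(\tau\dt y+f_2'(y)-\mu-u,y-v)+(B^\sigma y,B^\sigma(y-v))\le0\quad\text{for all }v\in V_B^\sigma,\ |v|\le1.\label{w2}
\end{align}
We quote the following result.

\begin{theorem}[{\cite[Thm.~2.6]{CGS1}}]\label{wp}
For every $u\in H^1(0,T;H)$ there is a solution, and its component $y=:\cS(u)$ is unique. The norms of $y$ in $H^1(0,T;V_A^{-r})\cap L^\infty(0,T;V_B^\sigma)$ and of $\tau^{1/2}\dt y$ in $L^2(Q)$ are bounded uniformly for $u\in\uad$.
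\end{theorem}

We eliminate $\mu$. If $\lambda_1=0$, then \eqref{w1} implies that the mean value of $y$ is conserved. In any case, $y$ therefore takes its values in the convex set
\[
K:=\{v\in V_B^\sigma:\ |v|\le1\text{ a.e. in }\Omega,\ v-y_0\in G\},
\]
and $y-y_0$ is bounded in $H^1(0,T;W)$ uniformly for $u\in\uad$. Inserting $A_0^{-2r}v$ in \eqref{w1} gives $(\tau\dt y-\mu,v)=(\dt y,v)_W$ for $v\in G$. We define the \emph{reaction} $\xi\in L^2(0,T;V^*)$ of the obstacles by
\begin{equation}\label{xi}
(\dt y,v)_W+(B^\sigma y,B^\sigma v)+(f_2'(y),v)+\la\xi,v\ra=(u,v)\quad\text{for all }v\in V.
\end{equation}
Then \eqref{w2} yields
\begin{equation}\label{normal}
\la\xi(t),v-y(t)\ra\le0\quad\text{for all }v\in K\text{ and a.e. }t\in(0,T).
\end{equation}

\begin{lemma}\label{stab}
Let $u_1,u_2\in\uad$, $d:=\cS(u_1)-\cS(u_2)$ and $\varrho:=\|u_1-u_2\|_{L^2(Q)}$. Then, for every $\eps>0$,
\begin{gather}
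\|d\|_{C^0([0,T];W)}+\|d\|_{L^2(0,T;V)}\le C\varrho,\label{lip}\\
\|d\|^2_{L^\infty(0,T;H)}\le\eps+C_\eps\varrho^2,\qquad\|d(T)\|^2\le\eps\varrho+C_\eps\varrho^2,\label{hold}
\end{gather}
with constants independent of $u_1$ and $u_2$.
\end{lemma}

\begin{proof}
We test the difference of the identities \eqref{xi} by $d$. Using \eqref{normal}, \eqref{coerc} and Young's inequality, we obtain
\begin{equation}\label{diff}
\frac d{dt}\|d\|_W^2+\frac12\|d\|_V^2\le\omega\|d\|_W^2+2\|u_1-u_2\|^2 .
\end{equation}
Gronwall's lemma gives \eqref{lip}, which is also contained in \cite[Thm.~2.6]{CGS1}. The first inequality in \eqref{hold} follows from \eqref{ehr}, \eqref{lip} and the uniform bound in $L^\infty(0,T;V_B^\sigma)$.

Now let $u\in\uad$, $y=\cS(u)$ and $0<\delta<T/2$. The inequality \eqref{diff} also holds on $(0,T-\delta)$ for $d_\delta:=y(\cdot+\delta)-y$, with $u(\cdot+\delta)-u$ in place of $u_1-u_2$. We multiply it by $t$ and integrate to find that
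\[
\int_0^{T-\delta}t\,\|d_\delta\|_V^2\,dt\le C\delta^2\big(\|\dt y\|^2_{L^2(0,T;W)}+\|\dt u\|^2_{L^2(Q)}\big)\le C\delta^2 .
\]
Hence $y-y_0$ is bounded in $H^1(T/2,T;V)$ uniformly for $u\in\uad$. Consequently,
\[
\|d(T)\|_V^2\le C\|d\|_{L^2(T/2,T;V)}\|d\|_{H^1(T/2,T;V)}\le C\varrho,
\]
and \eqref{ehr} and \eqref{lip} give the second inequality in \eqref{hold}.
\end{proof}

\section{Multipliers attached to subsets of the contact set}

From now on, $\bu\in\uad$ is a local minimizer of $(\mathcal{CP}_0)$ with respect to the norm of $H^1(0,T;H)\cap L^\infty(Q)$. This includes global minimizers, as well as local minimizers for any weaker norm. Let $\by:=\cS(\bu)$, let $\bx$ be the associated reaction, and put
\[
g_1:=\beta_1(\by(T)-y_\Omega),\qquad g_2:=\beta_2(\by-y_Q).
\]
We assume:

\hyp{A5} $\tau>0$, or $g_1\in V_A^r$.

For $\tau=0$, this holds if $\beta_1=0$, and also if $V_B^\sigma\subset V_A^r$ and $y_\Omega\in V_A^r$. The assumption says exactly that there is some $q_T\in W$ with $(q_T,v)_W=(g_1,v)$ for all $v\in G$.

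We introduce the spaces
\[
\cY:=\{v\in H^1(0,T;W)\cap L^2(0,T;V):v(0)=0\},\qquad\cZ:=\cY\cap H^1(0,T;G),
\]
and the forms $b(t;v,w):=(B^\sigma v,B^\sigma w)+(f_2''(\by(t))v,w)$. For $v\in\cY$, we define $\cL v\in L^2(0,T;V^*)$ and $\ell(v)\in\R$ by
\[
\la\cL v,w\ra:=(\dt v,w)_W+b(t;v,w)\quad(w\in V),\qquad\ell(v):=(q_T,v(T))_W+\int_Qg_2v .
\]
With every $q\in L^2(0,T;V)$ we associate $\Lambda_q\in\cZ^*$ through the \emph{adjoint equation}
\begin{equation}\label{adj}
\int_0^T\big[(\dt v,q)_W+b(t;v,q)\big]dt+\la\Lambda_q,v\ra_{\cZ}=(g_1,v(T))+\int_Qg_2v\quad\text{for all }v\in\cZ .
\end{equation}
This is the weak form of
\[
-\dt(A_0^{-2r}+\tau I)q+B^{2\sigma}q+f_2''(\by)q+\Lambda_q=g_2,\qquad q(T)=q_T,
\]
tested with functions having values in $G$. Under \eqref{old}, it is the adjoint equation of \cite[Thm.~5.4]{CGS3}.

The \emph{contact set} $\cC\subset\overline Q$ consists of the Lebesgue points of $\by$ at which $|\by^*|=1$. The convex cone of \emph{critical directions} is
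\[
\cR:=\{v\in\cZ:\ |\by+sv|\le1\text{ a.e. in $Q$ for some }s>0,\ \ \la\bx,v\ra=0\text{ a.e. in }(0,T)\}.
\]
Finally, $\cD$ denotes the set of all $q\in L^2(0,T;V)$ that satisfy, for a.e. $t_0\in(0,T)$,
\begin{equation}\label{energy}
\frac{e^{\omega t_0}}2\|q(t_0)\|_W^2+\int_{t_0}^Te^{\omega t}\Big(\frac\omega2\|q\|_W^2+b(t;q,q)-(g_2,q)\Big)dt\le\frac{e^{\omega T}}2\|q_T\|_W^2 .
\end{equation}
If $q\in H^1(0,T;G)$ and $q(T)=q_T$, this means that $\int_{t_0}^Te^{\omega t}\la\Lambda_q,q\ra\,dt\ge0$. By \eqref{coerc}, the set $\cD$ is convex and bounded in $L^\infty(0,T;W)\cap L^2(0,T;V)$. It contains $0$ and is closed in $L^2(0,T;V)$. Hence it is weakly compact in that space.

The following lemma takes the place of the differentiability of $\cS$.

\begin{lemma}\label{secant}
Let $w\in\cY$ and $\zeta\in L^2(0,T;V^*)$ satisfy $\la\zeta,w\ra\ge0$ a.e. in $(0,T)$. Then
\[
\ell(w)\le\max_{q\in\cD}\int_0^T\la\cL w+\zeta,q\ra\,dt .
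\]
\end{lemma}

\begin{proof}
For $\eps>0$, we put
\[
a_\eps:=\eps(1+\|\zeta\|_{V^*}^2),\qquad m_\eps:=\la\zeta,w\ra+a_\eps,\qquad n_\eps(t;v_1,v_2):=\frac{\la\zeta(t),v_1\ra\la\zeta(t),v_2\ra}{m_\eps(t)} .
\]
The forms $n_\eps$ are symmetric, nonnegative, measurable in $t$, and bounded by $1/\eps$ on $V$. By \eqref{coerc} and Lions' theorem \cite[Chap.~3]{LM} for the triple $(V,W,V^*)$, there is some $q\in L^2(0,T;V)\cap H^1(0,T;V^*)$ with $q(T)=q_T$ and
\begin{equation}\label{aux}
-\la\dt q,v\ra+b(t;q,v)+n_\eps(t;q,v)=(g_2,v)\quad\text{for all }v\in V .
\end{equation}
Testing by $e^{\omega t}q$ gives \eqref{energy} as an equality, with the additional term $\int_{t_0}^Te^{\omega t}n_\eps(t;q,q)\,dt$ on the left. Thus $q\in\cD$, and $\int_0^Tn_\eps(t;q,q)\,dt\le C$ with $C$ independent of $\eps$. Testing \eqref{aux} by $w$ and integrating by parts, we obtain
\[
\ell(w)=\int_0^T\big[\la\cL w,q\ra+n_\eps(t;q,w)\big]dt=\int_0^T\la\cL w+\zeta,q\ra\,dt-\int_0^T\frac{a_\eps}{m_\eps}\la\zeta,q\ra\,dt .
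\]
Since $a_\eps\le m_\eps$, the modulus of the last integral is at most
\[
\Big(\int_0^Tn_\eps(t;q,q)\,dt\Big)^{1/2}\Big(\int_0^Ta_\eps\,dt\Big)^{1/2}\le C\eps^{1/2}.
\]
It remains to let $\eps\searrow0$.
\end{proof}

For a Borel set $E\subset\cC$, we consider two properties of a function $q\in L^2(0,T;V)$:
\begin{itemize}
\item[$({\rm S}_E)$] $\by^*q^*\le0$ q.e. in $E$;
\item[$({\rm L}_E)$] $\la\Lambda_q,v\ra_{\cZ}\ge0$ for every $v\in\cR$ with $v^*=0$ q.e. in $E$.
\end{itemize}
Each of them defines a convex and closed, hence weakly closed, subset of $L^2(0,T;V)$. For $({\rm S}_E)$, the closedness follows from \eqref{adm}. As $E$ grows, $({\rm S}_E)$ becomes stronger and $({\rm L}_E)$ becomes weaker. Our goal is a multiplier that has both $({\rm S}_\cC)$ and $({\rm L}_\emptyset)$.

\begin{proposition}\label{branch}
For every Borel set $E\subset\cC$ there is some $q\in\cD$ that satisfies $({\rm S}_E)$, $({\rm L}_E)$, and
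\begin{gather}
\int_Q(q+\beta_3\bu)(u-\bu)\ge0\quad\text{for all }u\in\uad,\label{vi}\\
\la\bx,q\ra=0\quad\text{a.e. in }(0,T).\label{slack}
\end{gather}
\end{proposition}

\begin{proof}
Consider all quadruples $(h,v,\chi,\eta)$ of the following kind: $h$ is a nonnegative multiple of an element of $\uad-\bu$; $v\in\cR$ satisfies $v^*=0$ q.e. in $E$; $\chi\in L^\infty(0,T)$; and $\eta$ is an admissible measure concentrated on $E$. The functions
\[
\Phi(q):=\int_Q(q+\beta_3\bu)h+\la\Lambda_q,v\ra_{\cZ}-\int_0^T\chi\la\bx,q\ra\,dt-\int\by^*q^*\,d\eta
\]
form a convex cone of continuous affine functions on $L^2(0,T;V)$. We claim that $\max_\cD\Phi\ge0$ for each of them. Lemma~\ref{sep} then gives one $q\in\cD$ at which all of them are nonnegative. Varying $h$, $v$, $\chi$ and $\eta$ separately yields the assertion; for $({\rm S}_E)$, restrict $\eta$ to the set where $\by^*q^*>0$.

To prove the claim, fix $(h,v,\chi,\eta)$. For small $s>0$, we have $u_s:=\bu+sh\in\uad$, $\hat y:=\by+sv\in K$ a.e. in $(0,T)$, and $1+s\chi\ge0$. Let $y_s:=\cS(u_s)$ have the reaction $\xi_s$, and put $z_s:=(y_s-\by)/s\in\cY$.

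{\sc Step 1: The cost.} By Lemma~\ref{stab}, $z_s$ is bounded in $L^2(0,T;V)$, and $s\|z_s(T)\|^2\to0$ as $s\searrow0$. Expanding the quadratic functional $\cJ$, we infer from the local optimality of $\bu$ that
\begin{equation}\label{opt}
0\le\frac{\cJ(y_s,u_s)-\cJ(\by,\bu)}s=\ell(z_s)+\beta_3\int_Q\bu h+o(1).
\end{equation}

{\sc Step 2: The smooth nonlinearity.} We have $(f_2'(y_s)-f_2'(\by))/s=f_2''(\by)z_s+R_s$, where
\[
R_s:=\psi_sz_s,\qquad\psi_s:=\int_0^1\big(f_2''(\by+\theta(y_s-\by))-f_2''(\by)\big)d\theta .
\]
Clearly $|\psi_s|\le2L$. Moreover, $\psi_s\to0$ in $L^\infty(0,T;H)$, by \eqref{hold} and the uniform continuity of $f_2''$ on $[-1,1]$. The unit ball of $V$ is precompact in $H$, so it lies within $H$-distance $\eps$ of finitely many bounded functions. Therefore
\[
\|R_s(t)\|\le\big(2L\eps+C_\eps\|\psi_s(t)\|\big)\|z_s(t)\|_V\quad\text{for every }\eps>0,
\]
and thus $R_s\to0$ in $L^2(Q)$.

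{\sc Step 3: Monotonicity.} By \eqref{adm}, there is some $\eta^\sharp\in L^2(0,T;V^*)$ such that $\int_0^T\la\eta^\sharp,\varphi\ra\,dt=\int\by^*\varphi^*\,d\eta$ for all $\varphi\in L^2(0,T;V)$. We put
\[
w:=z_s-v=\frac{y_s-\hat y}s,\qquad\zeta:=\frac{\xi_s-(1+s\chi)\bx-s\eta^\sharp}s .
\]
From \eqref{normal} and $\la\bx,v\ra=0$ we get, a.e. in $(0,T)$,
\[
\la\xi_s,y_s-\hat y\ra\ge0,\qquad\la\bx,y_s-\hat y\ra=\la\bx,y_s-\by\ra\le0 .
\]
Furthermore, $\eta$-a.e. we have $v^*=0$, $|\by^*|=1$ and, by \eqref{closed}, $|y_s^*|\le1$. Hence, for every Borel set $I\subset(0,T)$,
\[
\int_I\la\eta^\sharp,y_s-\hat y\ra\,dt=\int_{\overline\Omega\times I}(\by^*y_s^*-1)\,d\eta\le0 .
\]
Altogether, $\la\zeta,w\ra\ge0$ a.e. in $(0,T)$.

{\sc Step 4: Conclusion.} Subtracting the identities \eqref{xi} for $y_s$ and $\by$, we find that
\[
\la\cL w+\zeta,\varphi\ra=(h-R_s,\varphi)-\la\cL v+\chi\bx+\eta^\sharp,\varphi\ra\quad\text{for all }\varphi\in V .
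\]
Now $\ell(z_s)=\ell(v)+\ell(w)$ and $\la\Lambda_q,v\ra_\cZ=\ell(v)-\int_0^T\la\cL v,q\ra\,dt$. Thus Lemma~\ref{secant} gives
\[
\ell(z_s)+\beta_3\int_Q\bu h\le\max_\cD\Phi+C\|R_s\|_{L^2(Q)} .
\]
The claim follows from \eqref{opt} and Step~2 as $s\searrow0$.
\end{proof}

\section{First-order optimality conditions}

Up to now we have used only that $\uad$ is convex and bounded in $H^1(0,T;H)$. We now exploit its particular form. Let $\cB:=\{u\in H^1(0,T;H):|u|\le\rho_1\text{ a.e.}\}$. Since $u=0$ is a Slater point for the norm constraint, the Lagrange multiplier rule shows that \eqref{vi} holds if and only if there is some $\kappa\ge0$ with
\begin{equation}\label{vik}
\int_Q(q+\beta_3\bu)(u-\bu)+\kappa(\bu,u-\bu)_1\ge0\quad\text{for all }u\in\cB,\qquad\kappa(\rho_2-\|\bu\|_1)=0 .
\end{equation}
Let $\cM$ be the set of all $(q,\kappa)\in\cD\times[0,\infty)$ that satisfy \eqref{vik} and \eqref{slack}. It is convex and closed. The choice $u=0$ gives $\kappa\le\|q\|_{L^2(Q)}/\rho_2$, so $\cM$ is weakly compact. By Proposition~\ref{branch}, for every Borel set $E\subset\cC$ some element of $\cM$ satisfies $({\rm S}_E)$ and $({\rm L}_E)$.

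We single out the part of the contact set on which the control pulls the state away from the obstacle with maximal strength. Namely, $\cN$ is the Borel set of all $(x,t)\in\cC$ such that
\[
\{x'\in\Omega:\ \bu(x',t)=-\rho_1\by^*(x,t)\}\quad\text{has density one at $x$, relative to $\Omega$.}
\]
Up to a Lebesgue null set, $\cN=\{|\by|=1,\ \bu=-\rho_1\by\}$.

\begin{lemma}\label{rigid}
Let $(q,\kappa)\in\cM$ and $c:=(\beta_3+\kappa)\rho_1$. Then the following holds.
\begin{itemize}
\item[\rm(a)] $\by^*q^*\ge c$ q.e. in $\cN$.
\item[\rm(b)] If $c=0$, then $\by^*q^*\le0$ q.e. in $\cC\setminus\cN$.
\item[\rm(c)] If $c>0$ and $(p,\kappa)\in\cM$, then $\operatorname{sign}p^*=\operatorname{sign}q^*$ q.e.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $\kappa>0$, and put $F:=-q-\beta_3\bu$. By \eqref{vik}, $\bu$ is the unique minimizer of $\frac\kappa2\|u\|_1^2-\int_QFu$ over $\cB$. We apply the classical penalization argument. Let $u_\eps$ minimize the same functional plus $\frac1{2\eps}\int_Q((|u|-\rho_1)^+)^2$ over $H^1(0,T;H)$. With $\gamma_\eps(a):=\eps^{-1}(|a|-\rho_1)^+\operatorname{sign}a$, we have
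\[
\kappa(u_\eps-\dt^2u_\eps)+\gamma_\eps(u_\eps)=F,\qquad\dt u_\eps(0)=\dt u_\eps(T)=0 .
\]
Testing by $\gamma_\eps(u_\eps)$ gives $\|\gamma_\eps(u_\eps)\|_{L^2(Q)}\le\|F\|_{L^2(Q)}$. So $u_\eps$ is bounded in $H^2(0,T;H)$. By lower semicontinuity, each weak limit point as $\eps\searrow0$ lies in $\cB$ and solves the constrained problem. Hence $\bu\in H^2(0,T;H)$ and $\dt\bu(0)=\dt\bu(T)=0$. On the set $\{|\bu|=\rho_1\}$, we have $\dt\bu=0$ and therefore $\dt^2\bu=0$ a.e.

We now integrate by parts in \eqref{vik} and use that $\cB$ is dense in $\{u\in L^2(Q):|u|\le\rho_1\}$. This gives
\begin{equation}\label{pw}
q=-(\beta_3+\kappa)\bu+\kappa\,\dt^2\bu\ \text{ a.e. in }\{|\bu|<\rho_1\},\qquad\pm q\le-c\ \text{ a.e. in }\{\bu=\pm\rho_1\}.
\end{equation}
For $\kappa=0$, density alone gives \eqref{pw} without the term $\kappa\,\dt^2\bu$.

Outside a polar set, $(x,t)\in\cC$ is a Lebesgue point of $q$, and \eqref{pw} holds a.e. in $\Omega$ at time $t$. Consider such a point. If it lies in $\cN$, then $\by^*(x,t)\,q(\cdot,t)\ge c$ on a set of density one at $x$, which proves (a). If $c=0$ and $\by^*q^*>0$ at $(x,t)$, then $\by^*(x,t)\,q(\cdot,t)>0$ on a set of density one at $x$. By \eqref{pw}, $\bu(\cdot,t)=-\rho_1\by^*(x,t)$ a.e. on this set, so $(x,t)\in\cN$. This proves (b). Finally, in the situation of (c), \eqref{pw} shows that $(p,q)$ takes a.e. its values in the closed set
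\[
\{(a,a):a\in\R\}\cup[c,\infty)^2\cup(-\infty,-c]^2 ,
\]
and (c) follows from \eqref{closed}.
\end{proof}

The next lemma shows that single points are removable under the following condition.

\hyp{A6} $\varphi v\in V_B^\sigma$ for all $\varphi\in C_c^\infty(\Omega)$ and $v\in V_B^\sigma$.

This holds for every $\sigma>0$ if $B$ is an elliptic differential operator with smooth coefficients whose domain contains $C_c^\infty(\Omega)$. Examples are $-\Delta$ and $\Delta^2$ with Dirichlet or Neumann conditions. Indeed, by interior regularity, multiplication by $\varphi$ is bounded on $D(B^k)$ for every integer $k\ge0$, and one interpolates.

\begin{lemma}\label{point}
Assume {\rm(A6)}, and let $q\in\cD$ and $z_0=(x_0,t_0)\in\overline Q$. If $\la\Lambda_q,v\ra_\cZ\ge0$ for all $v\in\cR$ that vanish a.e. near $z_0$, then $q$ satisfies $({\rm L}_\emptyset)$.
\end{lemma}

\begin{proof}
Since $q\in L^\infty(0,T;W)\cap L^2(0,T;V)$ and $\|w(T)\|\le\|\dt w\|_{L^1(0,T;H)}$ for $w\in\cZ$, it follows from \eqref{adj} that
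\begin{equation}\label{L1}
|\la\Lambda_q,w\ra_\cZ|\le C\big(\|\dt w\|_{L^1(0,T;H)}+\|w\|_{L^2(0,T;V)}\big)\quad\text{for all }w\in\cZ .
\end{equation}
Let $v\in\cR$ and $\eps>0$. We construct a neighborhood $J$ of $t_0$ in $[0,T]$ and a function $\phi:\Omega\times J\to[0,2]$ that vanishes for $x$ near $x_0$, such that
\begin{equation}\label{cut}
P:=(1-\phi)v\in H^1(J;G)\cap L^2(J;V),\qquad\|P(t_0)\|\le\eps .
\end{equation}

If $v(t_0)=0$, we take $\phi=0$. Otherwise, we fix $\varphi_0\in C_c^\infty(\Omega\setminus\{x_0\})$ with $0\le\varphi_0\le1$ and $(\varphi_0,v(t_0))\ne0$. We then choose $\varphi\in C_c^\infty(\Omega\setminus\{x_0\})$ with $0\le\varphi\le1$, equal to one on the support of $\varphi_0$, and such that $\|(1-\varphi)v(t_0)\|$ is as small as we please. We set $\phi:=\varphi+a(t)\varphi_0$, where
\[
a:=0\ \text{ if }\lambda_1>0,\qquad a(t):=\frac{(1-\varphi,v(t))}{(\varphi_0,v(t))}\ \text{ if }\lambda_1=0 .
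\]
Then $|a(t_0)|$ is as small as we please, too. For a small $J$ we have $a\in H^1(J)$ and $|a|\le1$, whence $0\le\phi\le2$. If $\lambda_1=0$, the choice of $a$ makes the mean value of $P$ vanish. By (A6) and the closed graph theorem, multiplication by $\varphi$ and $\varphi_0$ is bounded on $V_B^\sigma$. Thus \eqref{cut} holds.

For small $\delta>0$, let $\chi_\delta(t):=\min\{1,(2-|t-t_0|/\delta)^+\}$, and put
\[
v_\delta:=v-\chi_\delta P=\gamma v,\qquad\text{where }\ \gamma:=1-\chi_\delta+\chi_\delta\phi\in[0,2].
\]
Then $v_\delta\in\cZ$, and $v_\delta$ vanishes near $z_0$. If $|\by+sv|\le1$, then both $\by+\frac s2\gamma v$ and $\by+\frac s2(2-\gamma)v$ take their values in $K$. By \eqref{normal}, the quantities $\la\bx,\gamma v\ra$ and $\la\bx,(2-\gamma)v\ra$ are nonpositive. Their sum is zero, so both vanish. Hence $v_\delta\in\cR$, and therefore $\la\Lambda_q,v\ra_\cZ\ge\la\Lambda_q,\chi_\delta P\ra_\cZ$.

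As $\delta\searrow0$, we have $\chi_\delta P\to0$ in $L^2(0,T;V)$. Since $\int_0^T|\chi_\delta'|\,dt\le2$, we also have
\[
\limsup_{\delta\searrow0}\|\dt(\chi_\delta P)\|_{L^1(0,T;H)}\le2\|P(t_0)\|\le2\eps .
\]
By \eqref{L1}, $\la\Lambda_q,v\ra_\cZ\ge-2C\eps$, and $\eps$ was arbitrary.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $r>0$, $\sigma>0$ and $\tau\ge0$, let $\bu$ be a local minimizer of $(\mathcal{CP}_0)$, and assume {\rm(A1)--(A5)}. Then there exist
\[
q\in L^\infty(0,T;W)\cap L^2(0,T;V),\qquad\Lambda=\Lambda_q\in\cZ^*,
\]
and a set $\cP\subset\overline Q$ containing at most one point, with the following properties.
\begin{itemize}
\item[\rm(i)] The adjoint equation \eqref{adj}, the variational inequality \eqref{vi}, and the sign condition \eqref{energy} hold.
\item[\rm(ii)] $\la\bx,q\ra=0$ a.e. in $(0,T)$, and $\la\Lambda,v\ra_\cZ=0$ for every $v\in\cZ$ such that $|v|\le C(1-|\by|)$ a.e. for some $C>0$.
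\item[\rm(iii)] $\by^*q^*\le0$ q.e. in $\cC$, and $q^*=0$ q.e. in $\cN$.
\item[\rm(iv)] $\la\Lambda,v\ra_\cZ\ge0$ for every $v\in\cR$ such that $v^*=0$ q.e. in $\cN$ and $v=0$ a.e. in a neighborhood of $\cP$.
\end{itemize}
If $\beta_3>0$, then $\cN$ is polar. If {\rm(A6)} holds, or if $\|\bu\|_1<\rho_2$, then one can take $\cP=\emptyset$.
\end{theorem}

\begin{proof}
Every element of $\cM$ satisfies (i) and the first half of (ii). The second half of (ii) follows from $({\rm L}_\cC)$, and hence from any $({\rm L}_E)$. Indeed, if $v\in\cZ$ and $|v|\le C(1-|\by|)$, then $\pm v\in\cR$ by \eqref{normal}, and $v^*=0$ q.e. in $\cC$ by \eqref{closed}.

\noindent\underline{{\sc Case 1:} $\cN$ is not polar.}
Take $(q,\kappa)\in\cM$ with $({\rm S}_\cN)$ and $({\rm L}_\cN)$. Lemma~\ref{rigid}(a) forces $\beta_3+\kappa=0$ and $q^*=0$ q.e. in $\cN$. Then Lemma~\ref{rigid}(b) gives $({\rm S}_\cC)$. So (i)--(iv) hold with $\cP=\emptyset$, and this case can occur only if $\beta_3=0$.

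\noindent\underline{{\sc Case 2:} $\cN$ is polar.}
The conditions on $\cN$ in (iii) and (iv) are now void. Parts (b) and (c) of Lemma~\ref{rigid} imply, for every Borel set $E\subset\cC$:
\begin{equation}\label{transfer}
\text{if $(q,\kappa)\in\cM$, $(p,\kappa)\in\cM$, and $p$ satisfies $({\rm S}_E)$, then so does $q$.}
\end{equation}
Choose $(q_0,\kappa_0)\in\cM$ with $({\rm S}_\cC)$ and $(q_1,\kappa_1)\in\cM$ with $({\rm L}_\emptyset)$. If $q_1$ satisfies $({\rm S}_\cC)$, then we take $q=q_1$ and $\cP=\emptyset$. By \eqref{transfer}, this happens whenever $\kappa_0=\kappa_1$, and in particular if $\|\bu\|_1<\rho_2$.

Otherwise, put $(q_\theta,\kappa_\theta):=(1-\theta)(q_0,\kappa_0)+\theta(q_1,\kappa_1)\in\cM$ for $\theta\in[0,1]$. There is a largest $\bar\theta$ such that $q_{\bar\theta}$ satisfies $({\rm S}_\cC)$, and $\bar\theta<1$. Let $\theta_n\in(\bar\theta,1]$ tend to $\bar\theta$. Since $q_{\theta_n}$ violates $({\rm S}_\cC)$ and $\overline Q$ is compact, it violates $({\rm S}_{E_n})$ for some set
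\[
E_n=\{z\in\cC:\ |z-z_n|<1/n\},\qquad z_n\in\overline Q .
\]
Let $(p_n,k_n)\in\cM$ satisfy $({\rm S}_{E_n})$ and $({\rm L}_{E_n})$.

All convex combinations of $q_0$ and $p_n$ satisfy $({\rm S}_{E_n})$. By \eqref{transfer}, the number $\kappa_{\theta_n}$ thus cannot belong to the closed interval with endpoints $\kappa_0$ and $k_n$. As it lies between $\kappa_0$ and $\kappa_1$, it must lie between $k_n$ and $\kappa_1$. Hence some convex combination of $(p_n,k_n)$ and $(q_1,\kappa_1)$ has the form $(\tilde p_n,\kappa_{\theta_n})$. It belongs to $\cM$ and satisfies $({\rm L}_{E_n})$, because $p_n$ and $q_1$ both do.

Along a subsequence, $z_n\to z_0\in\overline Q$ and $\tilde p_n\to q$ weakly in $L^2(0,T;V)$. Then $(q,\kappa_{\bar\theta})\in\cM$, and $q$ satisfies $({\rm L}_\cC)$. Comparing with $(q_{\bar\theta},\kappa_{\bar\theta})$, we see from \eqref{transfer} that $q$ satisfies $({\rm S}_\cC)$. If $v\in\cR$ vanishes a.e. near $z_0$, then $v^*=0$ q.e. in $E_n$ for large $n$ in the subsequence, whence
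\[
\la\Lambda_q,v\ra_\cZ=\lim_{n\to\infty}\la\Lambda_{\tilde p_n},v\ra_\cZ\ge0 .
\]
So (i)--(iv) hold with $\cP=\{z_0\}$. Under (A6), Lemma~\ref{point} allows us to take $\cP=\emptyset$.
\end{proof}

\begin{corollary}[Strong stationarity]\label{strong}
Let $\bu$ be a local minimizer of $(\mathcal{CP}_0)$, and assume {\rm(A1)--(A6)} and $\beta_3>0$. Then there is an adjoint state $q\in L^\infty(0,T;W)\cap L^2(0,T;V)$ that satisfies \eqref{adj}, \eqref{energy}, \eqref{vi}, and
\begin{gather*}
q^*\ge0\ \text{ q.e. in }\{\by^*=-1\},\qquad q^*\le0\ \text{ q.e. in }\{\by^*=1\},\qquad\la\bx,q\ra=0\ \text{ a.e. in }(0,T),\\
\la\Lambda_q,v\ra_\cZ\ge0\quad\text{for all }v\in\cR .
\end{gather*}
\end{corollary}

\begin{remark}
The conditions \eqref{old} imply (A5) and (A6), and they give $W=G$. Hence Theorem~\ref{main} contains \cite[Thm.~5.4]{CGS3}. Part (ii) provides the complementarity conditions that were missing there, and \eqref{energy} is a weighted form of the inequality $\la\Lambda,q\ra\ge0$ discussed in \cite[Rem.~5.6]{CGS3}. If $\beta_3=0$, then (iii) and (iv) split the contact set into the part $\cN$, where $q$ vanishes, and the rest, where both sign conditions hold. This is the pattern of M-stationarity (cf.\ \cite{W16}), with an explicit splitting.
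\end{remark}

\begin{remark}
With more regularity, Corollary~\ref{strong} takes a familiar pointwise form. If $\bx$ is represented by a function $\bx\in L^2(Q)$ with $\bx\in\partial I_{[-1,1]}(\by)$, then $\bx q\le0$ a.e., and hence $\bx q=0$ a.e. Next, let $\by$ be continuous, $\lambda_1>0$ and $C_c^\infty(\Omega)\subset V_B^\sigma$. Then the distribution $\Lambda$ vanishes on $\{|\by|<1\}$. Off the support of $\bx$, it is a nonnegative measure on $\{\by<1\}$ and a nonpositive measure on $\{\by>-1\}$.
\end{remark}

We conclude with two examples concerning the hypotheses.

\begin{example}[Strong stationarity can fail if $\beta_3=0$]
Let $A=I-\Delta$ and $B=-\Delta$ with Neumann conditions, and let
\begin{gather*}
r=1,\quad\sigma=\tfrac12,\quad\tau=0,\quad f_2(v)=-v^2/2,\quad y_0\equiv-1+\eps,\\
\rho_1=\beta_1=1,\quad\beta_2=\beta_3=0,\quad y_\Omega=0 .
\end{gather*}
Let $\bu$ be a Lipschitz function of $t$ with $|\bu|\le1$, equal to $-1$ on $(0,T/2)$ and to $1$ on $(3T/4,T)$. Take $\rho_2>\|\bu\|_1$. For $u\in\uad$ and $e:=\cS(u)+1\ge0$, the choice $v=-1$ in \eqref{normal}, together with \eqref{coerc}, gives
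\[
\frac12\frac d{dt}\|e\|_W^2+\int_\Omega(1-u)e\le\frac\omega2\|e\|_W^2 .
\]
Since $D(A)\subset L^\infty(\Omega)$, we have $\int_\Omega e\ge c_0\|e\|_W$ for some $c_0>0$. If $\|u-\bu\|_{L^\infty(Q)}\le1$, then $\frac d{dt}\|e\|_W\le\frac\omega2\|e\|_W-c_0$ on $(0,T/2)$ as long as $e\ne0$. For small $\eps\ge0$, independent of $u$, the function $e$ thus vanishes before the time $T/2$. It then stays zero by Gronwall's lemma. So $\bu$ is a local minimizer, and (A1)--(A6) hold. For $\eps=0$, all admissible controls give the same state, and $\bu$ is a global minimizer.

On $(3T/4,T)$ we have $\by=-1$, $\bu=1$ and $\bx=0$. There, \eqref{vi} gives $q\le0$ and $({\rm S}_\cC)$ gives $q\ge0$, so $q=0$. The function $v:=(t-3T/4)^+$ belongs to $\cR$, and \eqref{adj} yields $\la\Lambda_q,v\ra_\cZ=-|\Omega|T/4<0$. Hence no adjoint state has the properties listed in Corollary~\ref{strong}.
\end{example}

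\begin{example}[The assumption (A5) cannot be omitted]
Let $\tau=0$, $\|\by\|_{L^\infty(Q)}<1$, and let $V\cap L^\infty(\Omega)$ be dense in $G$. Suppose that $q\in L^\infty(0,T;W)\cap L^2(0,T;V)$ satisfies \eqref{adj} and part (ii) of Theorem~\ref{main}. For $\varphi\in V\cap L^\infty(\Omega)$, the function $v:=(1-(T-t)/\delta)^+\varphi$ then satisfies $\la\Lambda_q,v\ra_\cZ=0$. Letting $\delta\searrow0$ in \eqref{adj}, we obtain
\[
|(g_1,\varphi)|\le\|q\|_{L^\infty(0,T;W)}\|\varphi\|_W .
\]
By density, $g_1\in V_A^r$. Thus (A5) is necessary in this situation.

It can also be violated in this situation. Take $A=B=-\Delta$ with Neumann conditions, $r=\frac12$, $\sigma=1$, $y_0=0$, $f_2(v)=-v^2/2$, $\beta_1>0$ and $y_\Omega\notin H^1(\Omega)$. The states are bounded in $L^\infty(0,T;V)$, the embedding $V\subset L^\infty(\Omega)$ is compact, and $\cS(0)=0$. By \eqref{lip}, all admissible states therefore satisfy $|y|\le\frac12$ if $\rho_1$ is small. An optimal control exists by \cite[Cor.~4.3]{CGS3}, and it has $g_1\notin H^1(\Omega)=V_A^r$.
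\end{example}

\begin{remark}
We do not know whether the exceptional point in Theorem~\ref{main} can really occur. This would require an active norm constraint and an operator $B$ that violates (A6). Nor do we claim that the conditions of Corollary~\ref{strong} conversely exclude all descent directions.
\end{remark}

\end{document}
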